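\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\title{Brunn--Minkowski inequalities for the $k$-Hessian eigenvalue\\ in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $2\le k\le n-1$ we prove the Brunn--Minkowski inequality for the $k$-Hessian eigenvalue of convex domains in a Hausdorff neighbourhood of a ball. We also prove its $L_p$ version for arbitrary convex domains, with $p$ large in terms of their eccentricity. For $k=2$ and arbitrary convex domains, we strengthen the Brunn--Minkowski inequality by a remainder with the optimal exponent. The domains need not be smooth, and all equality cases are characterized.
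\end{abstract}

\section{Introduction}

Brascamp and Lieb \cite{BL} proved that the first Dirichlet eigenvalue of the Laplacian, raised to the power $-1/2$, is concave under Minkowski addition. Colesanti \cite{C} showed that equality forces convex bodies to be homothetic. The corresponding results for the Monge--Amp\`ere eigenvalue are due to Salani \cite{S1} and, for nonsmooth domains, to Le (see \cite{Le}).

Between these two operators lie the Hessian operators $\sigma_k(D^2u)$, the elementary symmetric functions of the eigenvalues of $D^2u$. Throughout, $2\le k\le n-1$. Convex domains are open and bounded, and we call them \emph{regular} if they are smooth and uniformly convex. For regular $K$, Wang \cite{W} proved that there is exactly one $\lambda_k(K)>0$ for which
\begin{equation}\label{eig}
\sigma_k(D^2u)=\lambda_k(K)(-u)^k,\quad u<0\ \text{ in }K,\qquad u=0\ \text{ on }\partial K
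\end{equation}
has an admissible solution, that is, one with $\sigma_l(D^2u)>0$ for $l\le k$. This solution is unique up to a positive factor. The functional
\[
\Phi=\lambda_k^{-1/(2k)}
\]
is increasing and $1$-homogeneous, so it extends continuously to all convex domains. The Brunn--Minkowski inequality in question is
\begin{equation}\label{BM}
\Phi\bigl((1-t)K_0+tK_1\bigr)\ge(1-t)\Phi(K_0)+t\Phi(K_1),\qquad 0<t<1 .
\end{equation}

For $k=2$ and regular domains, \eqref{BM} and its equality case were obtained in \cite{LMX,S2} when $n=3$, and by Li, Ma and Salani \cite{LMS} when $n\ge4$. The last paper asks what happens for larger $k$. Its proof rests on the convexity of $-\log(-u)$. This route meets an obstruction for $k\ge3$: Li, Ma, Qiu and Salani \cite{LMQS} found a regular domain in $\R^4$ where the solution of $\sigma_3(D^2u)=1$ has a nonconvex sublevel set. We know of no earlier sharp inequality of Brunn--Minkowski type for $\lambda_k$ with $3\le k\le n-1$. Here we prove two.

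Let $B_\rho$ be the ball of radius $\rho$ about the origin. For $R>1$, let $\K(R)$ be the class of convex domains $K$ such that $B_\rho\subset K\subset B_{R\rho}$ for some $\rho>0$.

\begin{theorem}\label{T1}
There is $R_0=R_0(n)>1$ such that \eqref{BM} holds for every $2\le k\le n-1$ and all $K_0,K_1\in\K(R_0)$. Equality holds exactly when $K_0$ and $K_1$ are homothetic.
\end{theorem}

There is no condition on curvature. The class $\K(R_0)$ contains polytopes, and it contains $K+B_\rho$ for every convex domain $K\ni0$ and every $\rho\ge\operatorname{diam}K/(R_0-1)$.

The second result covers all convex domains containing the origin. Firey's sum $K_0+_pK_1$ is the domain with support function $(h_{K_0}^p+h_{K_1}^p)^{1/p}$.

\begin{theorem}\label{T2}
For every $R>1$ there is $p_0=p_0(n,R)>1$ such that, for $2\le k\le n-1$, $p\ge p_0$ and $K_0,K_1\in\K(R)$,
\[
\Phi(K_0+_pK_1)^p\ge\Phi(K_0)^p+\Phi(K_1)^p .
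\]
Equality holds exactly when $K_0$ and $K_1$ are dilates.
\end{theorem}

Theorem \ref{T1} follows from a quantitative inequality, which also sharpens the theorem of \cite{LMS}. We measure the distance from homothety by
\[
\A(K_0,K_1)=\inf\Bigl\{\Phi(K)-1:\ K\text{ is convex and contains translates of }\tfrac{K_0}{\Phi(K_0)}\text{ and }\tfrac{K_1}{\Phi(K_1)}\Bigr\}.
\]

\begin{theorem}\label{T3}
Suppose that $k=2$ and $R>1$ is arbitrary, or that $2\le k\le n-1$ and $R=R_0$. There is $c=c(n,R)>0$ such that, for all $K_0,K_1\in\K(R)$,
\begin{equation}\label{stab}
\Phi(K_0+K_1)\ge\Phi(K_0)+\Phi(K_1)+c\min\{\Phi(K_0),\Phi(K_1)\}\,\A(K_0,K_1)^2 .
\end{equation}
The quantity $\A$ vanishes only for homothetic domains, and the exponent $2$ cannot be lowered.
\end{theorem}

The constants $R_0$, $p_0$ and $c$ come from compactness arguments and are not explicit. We do not settle \eqref{BM} for arbitrary convex domains when $3\le k\le n-1$.

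Our method is to study the second variation, as has been done for volume in \cite{CLM,KM} and for classical variational functionals in \cite{H}. For the $k$-torsional rigidity, a first variation formula appears in \cite{ZZ}, and the second variation at the ball in \cite{MPS}. The form of \eqref{stab} is modelled on the stability theorems for volume \cite{FMP,FHT}; see \cite{GS} for torsional rigidity. The crucial step here is Proposition \ref{key}, which bounds the second variation independently of the curvature of the boundary. For $k\ge3$ we use no convexity property of the eigenfunction.

\section{A crucial quadratic form}

In this section $K$ is regular, $\lambda=\lambda_k(K)$, and $u$ solves \eqref{eig} with $\int_K|u|^{k+1}=1$. Let $T_{l-1}(A)=\partial\sigma_l/\partial A$ be the Newton tensors, and set
\[
S=T_{k-1}(D^2u),\qquad Lw=S^{ij}w_{ij}+k\lambda|u|^{k-1}w .
\]
The tensor $S$ is divergence free. We need the following regularity result.

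\begin{theorem}[Qiu--Yan {\cite[Theorem 1.1]{QY}}]\label{reg}
We have $u\in C^\infty(\overline K)$, and $S$ is positive definite on $\overline K$.
\end{theorem}

\subsection{A Green formula}

Let $h$ be the support function of $K$ and $\nabla$ the covariant derivative on the unit sphere. We regard functions on $\partial K$ as functions of the normal $\theta$, through $x(\theta)=\nabla h+h\theta$. Put $m=n-k$ and
\[
r=\nabla^2h+hI,\qquad g=|Du|\big|_{\partial K},\qquad d\mu=g^{k+1}\sigma_m(r)\,d\theta,\qquad a=g^{k+1}T_{m-1}(r).
\]
By Hopf's lemma $g>0$. The tensor $T_{m-1}(r)$ is positive and divergence free, with trace $k\sigma_{m-1}(r)$.

For Lipschitz functions $w,z$ on $\overline K$, write $\phi_w=w/g$ on the boundary and define
\begin{align*}
\E(w,z)&=\int_KS(Dw,Dz)+\frac1{k+1}\int\Bigl[a(\nabla\phi_w,\nabla\phi_z)+\frac{\Tr a}{k}\phi_w\phi_z\Bigr]d\theta,\\
q(w,z)&=\E(w,z)-k\lambda\int_K|u|^{k-1}wz .
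\end{align*}
We abbreviate $q(w)=q(w,w)$ and $\E(w)=\E(w,w)$. For smooth $w$ and $\phi=\phi_w$, set
\[
\dot g=-Dw\cdot\theta+D^2u(\theta,\nabla\phi+\phi\theta),\qquad
\B w=-\frac{\dot g}{g}-\frac{T_{m-1}(r):(\nabla^2\phi+\phi I)}{(k+1)\sigma_m(r)} .
\]
These quantities have the following meaning. Let $K_t$ be a smooth family of regular domains through $K$. Let $u_t$ be any smooth family through $u$ which vanishes on $\partial K_t$ and has $\dot u=-w$. Then $\dot h=\phi_w$, the derivative of $g$ is $\dot g$, and
\begin{equation}\label{mudot}
\dot\mu=-(k+1)(\B w)\,\mu .
\end{equation}

\begin{lemma}\label{green}
For smooth $w$ and Lipschitz $z$,
\[
q(w,z)=-\int_KzLw+\int\phi_z\,\B w\,d\mu .
\]
\end{lemma}

\begin{proof}
Diagonalize $r$, with eigenvalues $r_i$, and let $c_i=\sigma_m(r)/r_i-T_{m-1}(r)_{ii}$. Subscripts on $g$ and $\phi=\phi_w$ denote spherical derivatives. In the frame $(e_1,\dots,e_{n-1},\theta)$ we have
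\[
u_{il}=\delta_{il}\,g/r_i,\qquad u_{i\theta}=g_i/r_i,\qquad Dw\cdot e_i=(g\phi)_i/r_i .
\]
Expand $\sigma_k(D^2u)$ along the last row and column. Since it vanishes on $\partial K$, we get
\begin{gather*}
S^{\theta\theta}\det r=g^{k-1}\sigma_m(r),\qquad S^{\theta i}\det r=-g^{k-2}r_ic_ig_i,\\
g^{k-1}\sigma_m(r)\,u_{\theta\theta}=g^{k-2}\sum_ic_ig_i^2-g^k\sigma_{m-1}(r).
\end{gather*}
Therefore
\[
g\,S(\theta,Dw)\det r+g^k\sigma_m(r)\dot g=g^kT_{m-1}(r)(\nabla g,\nabla\phi)-\frac{\Tr a}{k}\phi .
\]
Adding $\frac1{k+1}a:(\nabla^2\phi+\phi I)$ to both sides gives
\[
g\,S(\theta,Dw)\det r-g^{k+1}\sigma_m(r)\B w=\frac1{k+1}\Bigl[\dv(a\nabla\phi)-\frac{\Tr a}{k}\phi\Bigr].
\]
Multiply by $\phi_z$ and integrate over the sphere. The area element of $\partial K$ is $\det r\,d\theta$, so the divergence theorem, in $K$ and on the sphere, gives the claim.
\end{proof}

Now consider the families $u(x-te_i)$, $u(x/(1+t))$ and $(1-t\beta)u$, where $\beta$ is smooth. From \eqref{eig} and \eqref{mudot},
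\begin{equation}\label{special}
\begin{gathered}
Lu=L\partial_iu=0,\qquad L(x\cdot Du)=2k\lambda|u|^k,\\
\B\partial_iu=0,\qquad \B(x\cdot Du)=1-\frac m{k+1},\qquad \B(\beta u)=\beta .
\end{gathered}
\end{equation}
Hence $q(\partial_iu,z)=0$ and $q(u,z)=\int\phi_z\,d\mu$ for all $z$. By symmetry of $q$,
\begin{equation}\label{inv}
Lw=0\quad\Longrightarrow\quad\int\phi_w\,d\mu=0,\quad q(w+su+e\cdot Du)=q(w)\quad(s\in\R,\ e\in\R^n).
\end{equation}
We shall also use the classical ground state substitution, which follows from the product rule:
\begin{equation}\label{ground}
q(\varphi f)=\int_K\varphi^2S(Df,Df)+\frac1{k+1}\int\phi_\varphi^2\,a(\nabla f,\nabla f)\,d\theta+q(\varphi,\varphi f^2).
\end{equation}

\subsection{The second variation}

\begin{lemma}\label{var}
Along a smooth family of regular domains, $\lambda$ and $u$ vary smoothly, and $\dot\lambda=-\int\dot h\,d\mu$. If $\dot\lambda=0$, then $w=-\dot u$ satisfies $Lw=0$, $\phi_w=\dot h$, and
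\[
\ddot\lambda=(k+1)q(w)-\int\ddot h\,d\mu .
\]
\end{lemma}

\begin{proof}
Pull the problem back to $K$. The operator $L$ is uniformly elliptic and symmetric, and its Dirichlet kernel is $\R u$ because $u$ has one sign. So the linearization of \eqref{eig} and of the normalization, with respect to $(u,\lambda)$, is invertible in H\"older spaces of every order. The implicit function theorem gives a smooth family of solutions. They are negative because $g>0$, and admissible by connectedness. Thus they are the eigenfunctions.

Differentiating \eqref{eig} gives $Lw=-\dot\lambda|u|^k$. Hence $\int\dot h\,d\mu=q(u,w)=q(w,u)=-\dot\lambda$. Differentiate this identity and apply \eqref{mudot} and Lemma \ref{green}.
\end{proof}

All three theorems will follow from the next statement, which is proved in Section 4.

\begin{proposition}\label{key}
There is $R_1=R_1(n)>1$ with the following property. Let $K$ be regular with $B_1\subset K\subset B_R$, and let $w\in C^\infty(\overline K)$ satisfy $Lw=0$. Then, with $C,c>0$ depending only on $n$ and $R$:
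\begin{itemize}
\item[(a)] $q(w)\ge-C\int\phi_w^2\,d\mu$;
\item[(b)] if $k=2$ or $R\le R_1$, then $q(w)\ge c\min_{e\in\R^n}\int(\phi_w-e\cdot\theta)^2\,d\mu$.
\end{itemize}
\end{proposition}

\section{Uniform estimates}

\subsection{Compactness of eigenfunctions}

Let $K$ be regular with $B_1\subset K\subset B_R$, so that $\lambda$ is bounded above and below. Let $d=\operatorname{dist}(\cdot,\partial K)$. By \cite{CNS} there is an admissible $\tau\in C^\infty(\overline K)$ with $\sigma_k(D^2\tau)=1$ and zero boundary values. G{\aa}rding's inequality says that, for admissible $z$,
\begin{equation}\label{gard}
S:D^2z\ge k\lambda^{1-1/k}|u|^{k-1}\sigma_k(D^2z)^{1/k}.
\end{equation}

We use two estimates of Chou and Wang \cite{CW} for smooth admissible solutions of $\sigma_k(D^2z)=f(z)$.
\begin{itemize}
\item For a solution in $B_1$, $|Dz(0)|$ is bounded in terms of $n$, $\sup|z|$ and the Lipschitz norm of $f^{1/k}$.
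\item If $z$ equals a constant $z_0$ on the boundary of its domain, then $(z_0-z)^4|D^2z|$ is bounded in terms of $n$, $\|z\|_{C^1}$, $\|f\|_{C^2}$ and a positive lower bound for $f$.
\end{itemize}

\begin{lemma}\label{est}
With positive constants depending only on $n$ and $R$,
\[
c\,d^N\le|u|\le C|\tau|,\qquad|\tau|\le Cd^{1/k},\qquad|Du|\le C,
\]
and, whenever $d(x)\le\eta\le\eta_0$,
\begin{equation}\label{slope}
|u(x)|\le(1+C\eta^{1/k})\,\frac{d(x)}\eta\,\max_{\{d\le\eta\}}|u| .
\end{equation}
On $\{d\ge\eta\}$, the matrix $S^{-1}$ and every derivative of $u$ and $\tau$ are bounded in terms of $n$, $R$, $\eta$ and the order of the derivative.
\end{lemma}

\begin{proof}
Fix $\theta$ and a small $\delta>0$. Let $t=h(\theta)+\delta-x\cdot\theta$, and let $x'$ be the component of $x$ orthogonal to $\theta$. For $\alpha=1/k$ and $\alpha=1+1/k$, consider the standard barrier $b_\alpha=t^\alpha(|x'|^2\pm C_0)$, where the sign is that of $\alpha-1$. For large $C_0$,
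\[
D^2b_\alpha\ge\operatorname{diag}(t^\alpha,\dots,t^\alpha,t^{\alpha-2}),\qquad\sigma_k(D^2b_\alpha)\ge t^{k\alpha-2}.
\]
Comparison gives $\tau\ge Cb_{1/k}$, hence $|\tau|\le Cd^{1/k}$.

Let $\omega=t-b_{1+1/k}$. In $K\cap\{t\le\eta\}$, with $\eta\le\eta_0$ small, we have
\[
0<(1-C\eta^{1/k})t\le\omega\le t,\qquad\sigma_k(-D^2\omega)\ge t^{k-1}>\lambda\omega^k .
\]
If $|u|/\omega$ had an interior maximum $M$ in this set, then at that point $D^2u\ge-MD^2\omega$ and $\lambda|u|^k>\lambda M^k\omega^k$, which is impossible. So the maximum is attained on $\{t=\eta\}$. Letting $\delta\to0$ gives \eqref{slope}.

In particular $|u|\le C\|u\|_\infty d$. The gradient estimate, applied to $x\mapsto u(y+d(y)x/2)/(d(y)\|u\|_\infty)$, gives $|Du|\le C\|u\|_\infty$. By the normalization, $\|u\|_\infty$ is therefore comparable to $1$, and $|u|\ge c$ on a ball of radius $c$.

The function $|u|$ is positive and superharmonic. Since $d$ is concave, any $x$ is joined to that ball by a chain of at most $C(1+|\log d(x)|)$ balls $B(x_i,d(x_i)/4)$ with $|x_{i+1}-x_i|\le d(x_i)/4$. By the mean value inequality, the average of $|u|$ over each ball is at least a fixed fraction of its average over the next. Hence $|u|\ge cd^N$. The bound $|u|\le C|\tau|$ follows by comparison.

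Finally, apply the two Chou--Wang estimates on sublevel sets of $u$ and $\tau$. They give interior $C^2$ bounds, hence uniform ellipticity. The Evans--Krylov and Schauder estimates give the rest.
\end{proof}

Thus any sequence of such domains $K_j$ has a subsequence converging to a convex domain $K$, along which $u_j\to u$ and $\tau_j\to\tau$ in $C^\infty_{\rm loc}(K)$. Moreover $u_j\to u$ uniformly after extension by zero, and $u$ is an admissible solution of \eqref{eig} in $K$. We pass to subsequences without further comment.

\begin{lemma}\label{mono}
The limit $u$ depends only on $K$. If $K\subsetneq K'$ are convex domains, then $\Phi(K)<\Phi(K')$.
\end{lemma}

\begin{proof}
Suppose $K\subset K'$ have the same eigenvalue, and let $u,u'$ be limits along $K_j\to K$ and $K'_j\to K'$. After dilations tending to the identity, $\overline{K_j}\subset K_j'$. By \eqref{gard}, $L_j|u_j'|\le\varepsilon_j|u_j|^{k-1}|u_j'|$ with $\varepsilon_j\to0$. Apply \eqref{ground} with $\varphi=|u_j'|$ and $f_j=u_j/|u_j'|$:
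\[
0=q_j(u_j)\ge\int_{K_j}|u_j'|^2S_j(Df_j,Df_j)-\varepsilon_j .
\]
So $u/u'$ is constant in $K$. Then $u'$ vanishes on $\partial K$, whence $K=K'$ and $u=u'$.
\end{proof}

\subsection{A supersolution near the boundary}

\begin{lemma}\label{super}
Let $K_j\to K$ as above. There are a compact set $U\subset K$ with nonempty interior, a number $\gamma$, and positive functions $\varphi_j\in C^\infty(\overline{K_j})$ such that
\[
L_j\varphi_j\le0\ \text{ in }K_j\setminus U,\qquad\phi_{\varphi_j}=h_j,\qquad\B_j\varphi_j\ge\gamma .
\]
The $\varphi_j$ are uniformly bounded and converge in $C^\infty_{\rm loc}(K)$ to a positive function. If $x\cdot Du/|u|\to+\infty$ at $\partial K$, one can take $\gamma=1$.
\end{lemma}

\begin{proof}
We first work in $K_j$ and omit the index. The operator
\begin{equation}\label{calL}
\mathcal Lf=|u|^{-k}L(|u|f)
\end{equation}
is elliptic and has no zero order term. By \eqref{gard},
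\[
\mathcal L(\tau/u)\le-k\lambda^{1-1/k}\bigl(1-\lambda^{1/k}|\tau|\bigr)/|u| .
\]
Put $\alpha=1/(kN)$ and $\beta=(u/\tau)^\alpha$. This function is smooth on the closed domain, since $u$ and $\tau$ vanish exactly to first order. Lemma \ref{est} gives $\beta\le C$ and $|u|^\alpha\ge c|\tau|$. Since $s\mapsto s^{-\alpha}$ is convex and decreasing,
\[
\mathcal L\beta\ge c|u|^\alpha|\tau|^{-1-\alpha}\ge c|\tau|^{-\alpha}\ge2k\lambda\qquad\text{in }\{d<d_0\},
\]
where $d_0=d_0(n,R)$. By \eqref{special}, the function $Z=x\cdot Du/|u|-\beta$ satisfies $\mathcal LZ\le0$ there. It tends to $+\infty$ at the boundary, where $x\cdot Du=hg>0$.

Choose $s<1$ so close to $1$ that $d_j<d_0$ in $K_j\setminus sK$ for large $j$. By the minimum principle, $Z_j\ge\min_{\partial(sK)}Z_j$ in this set. So there is a $\gamma$ with $Z_j\ge\gamma+n+1$ in $K_j\setminus sK$. Under the additional hypothesis, we obtain $\gamma=1$ by taking $s$ closer to $1$.

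Take $\chi\in C_c^\infty(K)$ with $0\le\chi\le1$ and $\chi=1$ on $sK$. Set $U=\operatorname{supp}\chi$ and
\[
\varphi_j=\chi+(1-\chi)|u_j|(Z_j-\gamma-n).
\]
Outside $U$ we have $\varphi_j=x\cdot Du_j+(\beta_j+\gamma+n)u_j$. All the assertions now follow from \eqref{special} and Lemma \ref{est}.
\end{proof}

For $w=\varphi_jf$, identity \eqref{ground} and Lemma \ref{green} give
\begin{equation}\label{rep}
q_j(w)=\int_{K_j}\bigl[\varphi_j^2S_j(Df,Df)-f^2\varphi_jL_j\varphi_j\bigr]+\int\frac{h_j^2a_j(\nabla f,\nabla f)}{k+1}\,d\theta+\int f^2h_j\B_j\varphi_j\,d\mu_j .
\end{equation}
In particular,
\begin{equation}\label{coer}
q_j(w)+C\int_Uw^2\ge\int_{K_j}\varphi_j^2S_j(Df,Df)+\gamma\int\frac{\phi_w^2}{h_j}\,d\mu_j .
\end{equation}

\section{Proof of Proposition \ref{key}}

Both parts are proved by contradiction. We write $\phi_j=\phi_{w_j}$.

\subsection{Part (a)}

Suppose that $L_jw_j=0$ and $q_j(w_j)<-j\int\phi_j^2\,d\mu_j$. By \eqref{inv} we may assume $\int_Uw_ju_j=0$. By \eqref{coer}, $\int_Uw_j^2>0$ for large $j$, and we normalize this integral to be $1$. Then \eqref{coer} shows that $\int\phi_j^2\,d\mu_j\to0$ and that $w_j$ is bounded in $H^1_{\rm loc}(K)$. By interior estimates, $w_j\to w$ in $C^\infty_{\rm loc}(K)$.

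Let $f_j=w_j/|u_j|$. The vector field
\[
u_j^2S_jDf_j=|u_j|S_jDw_j+w_jS_jDu_j
\]
is divergence free, and its boundary flux is $\phi_j\,d\mu_j$. Test it with $\arctan f_j$ on $\{u_j<-\varepsilon\}$ and let $\varepsilon\to0$:
\[
\int_{K_j}u_j^2\,\frac{S_j(Df_j,Df_j)}{1+f_j^2}\le\frac\pi2\int|\phi_j|\,d\mu_j .
\]
The right side tends to $0$, because $\int h_j\,d\mu_j=2k\lambda_j$ by Lemma \ref{var} and homogeneity. So $w$ is a multiple of $u$. This contradicts $\int_Uwu=0$ and $\int_Uw^2=1$.

\subsection{Part (b): reduction to a limit}

If (b) fails, there are $K_j\to K$ and $w_j$ with
\[
L_jw_j=0,\qquad q_j(w_j)<\frac1j\min_e\int(\phi_j-e\cdot\theta)^2\,d\mu_j ,
\]
where either $k=2$ or $K=B_1$. In both cases $x\cdot Du/|u|\to\infty$ at $\partial K$. For the ball this is Hopf's lemma. For $k=2$, the function $v=-\log|u|$ is a limit of convex functions by \cite{LMX,LMS}, so $x\cdot Dv\ge v(x)-v(0)\to\infty$. Thus we may take $\gamma=1$.

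By \eqref{inv} we may assume that $w_j$ is orthogonal in $L^2(U)$ to $u_j,\partial_1u_j,\dots,\partial_nu_j$. As before, \eqref{coer} lets us normalize $\int_Uw_j^2=1$, and gives
\begin{equation}\label{limit}
\int\phi_j^2\,d\mu_j\le C,\qquad\limsup_jq_j(w_j)\le0,\qquad w_j\to w\ \text{ in }C^\infty_{\rm loc}(K).
\end{equation}
We reach a contradiction once we show that
\begin{equation}\label{span}
w\in\operatorname{span}\{u,\partial_1u,\dots,\partial_nu\}.
\end{equation}

\subsection{The case $k=2$}

This case is an infinitesimal version of the infimal convolution argument of \cite{C,LMX,LMS}. We use three facts from \cite[Theorem 1.1, Proposition 2.5, Theorem 3.2]{LMS}; for $n=3$ see also \cite{LMX}.
\begin{itemize}
\item[(i)] In a regular domain, $v=-\log|u|$ satisfies $D^2v>0$.
\item[(ii)] For $y\ne0$ and $P=|y|^2I-y\otimes y$, the function $\Tr(PA^{-1})/\sigma_2(A^{-1})$ is concave on positive definite matrices.
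\item[(iii)] If $u$ is a smooth admissible solution of the equation in \eqref{eig} and $v$ is convex, then $D^2v$ has constant rank.
\end{itemize}
Set $G(A,y)=\sigma_2(A^{-1}-y\otimes y)=\sigma_2(A^{-1})-\Tr(PA^{-1})$. Primes on $G$ denote derivatives in $A$.

\begin{lemma}\label{alg}
Suppose that $A>0$, $y\ne0$, $A^{-1}-y\otimes y$ is admissible, and $H\ne0$ is symmetric with $G'[H]=0$. Then $G''[H,H]>0$.
\end{lemma}

\begin{proof}
Let $\lambda=G(A,y)>0$. Along the line $A_s=A+sH$, put $E=\Tr(PA_s^{-1})$ and $Q=\sigma_2(A_s^{-1})/E$. Then $G-\lambda=E\,(Q-1-\lambda/E)$, and the second factor vanishes at $s=0$ together with its derivative. So, at $s=0$,
\[
\dot Q=-\lambda\dot E/E^2,\qquad G''[H,H]=E\ddot Q+\lambda\,\frac{E\ddot E-2\dot E^2}{E^2}.
\]
By (ii), $\ddot Q\ge2\dot Q^2/Q$. With $Y=A^{-1/2}HA^{-1/2}$ and $\Pi=A^{-1/2}PA^{-1/2}$, we have $E=\Tr\Pi$, $\dot E=-\Tr(\Pi Y)$ and $\ddot E=2\Tr(\Pi Y^2)$. The Cauchy--Schwarz inequality gives $E\ddot E\ge2\dot E^2$. Hence $G''[H,H]\ge0$.

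In case of equality, $\dot Q=0$, then $\dot E=0$, and then $\ddot E=0$. So $Y\Pi=0$. Since $\Pi$ has rank $n-1$, the matrix $H$ has rank one and is semidefinite. But
\[
G'[H]=-T_1(A^{-1}-y\otimes y):A^{-1}HA^{-1},
\]
which is then nonzero by ellipticity.
\end{proof}

Consider for the moment a regular domain and a solution of $Lw=0$. By (i), $Dv$ is a diffeomorphism onto $\R^n$, so we can write $w=|u|\,\psi(Dv)$. We claim that, with $G$ evaluated at $((D^2v)^{-1},Dv)$,
\begin{equation}\label{boch}
G'[D^2\psi]=0,\qquad3q(w)=\int|u|^3\,G''[D^2\psi,D^2\psi]\,dx .
\end{equation}

The operator \eqref{calL} annihilates each $\partial_iv$. Therefore $\mathcal L(f(Dv))=-G'[D^2f]$ for every smooth $f$, which gives the first identity.

For the second, consider the domains with support functions $h+t\phi_w$. By \eqref{inv} and Lemma \ref{var}, $\dot\lambda=0$, $\dot u+w\in\R u$ and $\ddot\lambda=3q(w)$. The Legendre transforms $v_t^*$ satisfy $G(D^2v_t^*(y),y)=\lambda_t$, and $\dot v^*-\psi$ is constant. Differentiating twice in $t$ gives
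\[
G''[D^2\psi,D^2\psi]=\ddot\lambda+|u|^{-2}Lz,\qquad z=|u|\,\ddot v^*(Dv).
\]
We have $\ddot v^*(Dv)=-\det D^2_{x,t}v/\det D_x^2v$. Writing $W(x,t)=u_t(x)$, with derivatives in $(x,t)$, this becomes
\[
z=-\frac{|u|\det D^2W+(\operatorname{cof}D^2W)(DW,DW)}{|u|\det D^2u+(\operatorname{cof}D^2u)(Du,Du)} .
\]
On the boundary, the denominator equals $g^{n+1}/\det r>0$. The numerator there is a multiple of the Gauss curvature of the hypersurface $\{W=0\}$. This curvature vanishes, because the normal $(\theta,-\phi_w(\theta))$ is constant along each line $t\mapsto(x_t(\theta),t)$. So $z$ is smooth up to the boundary and vanishes there. Hence $\int uLz=0$, and \eqref{boch} follows.

We return to \eqref{limit}. The limit $v$ is convex and tends to $+\infty$ at $\partial K$, so $Dv$ is onto $\R^n$. Sard's theorem and (iii) give $D^2v>0$ in $K$. Thus again $w=|u|\psi(Dv)$. Apply \eqref{boch} to $w_j$. The integrands are nonnegative and converge locally uniformly, so $G''[D^2\psi,D^2\psi]=0$ in the limit. By Lemma \ref{alg}, $\psi$ is affine. This is \eqref{span}.

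\subsection{The case $K=B_1$}

Now $u$ is the radial eigenfunction, by Lemma \ref{mono}. Symbols without the index $j$ refer to the ball. In particular $g$ is constant and $a=a_0I$ with $a_0>0$. We have no control of the curvatures of $K_j$, and the main task is to pass to the limit in $q_j$ nevertheless.

\subsubsection{Convergence of the boundary measures}

Let $d\nu_j=\sigma_m(r_j)\,d\theta$, and consider the tensor-valued measure
\[
d\Theta_j=r_jT_{m-1}(r_j)\,d\theta=\bigl(\sigma_m(r_j)I-T_m(r_j)\bigr)\,d\theta,\qquad0\le\Theta_j\le\nu_jI .
\]
Mixed area measures are weakly continuous under Hausdorff convergence \cite[Section 5.1]{Sch}. This applies to $\sigma_l(r_j)\,d\theta$, and to $T_m(r_j):(\nabla^2f+fI)\,d\theta$ for smooth $f$. Every continuous symmetric tensor on the sphere is a finite combination of tensors $\nabla^2f+fI$ with continuous coefficients. Hence $\nu_j\to\nu$ and $\Theta_j\to\Theta$ weakly. Also $x_j(\theta)\to\theta$ uniformly.

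In \eqref{slope}, let $j\to\infty$ and then $\eta\to0$. This gives $\limsup_j\max g_j\le g$. The divergence theorem gives
\[
\int g_j^k\,d\nu_j=k\lambda_j\int_{K_j}|u_j|^k,\qquad\int_{K_j}\Tr S_j=\frac{m+1}{k-1}\int g_j^{k-1}\sigma_{m+1}(r_j)\,d\theta .
\]
Comparing with the same identities for the ball, we obtain
\begin{equation}\label{tight}
\int|g_j^k-g^k|\,d\nu_j\to0,\qquad\lim_{s\uparrow1}\limsup_j\int_{K_j\setminus B_s}\Tr S_j=0 .
\end{equation}
In particular $\mu_j\to\mu$ weakly.

Call a sequence of Lipschitz functions $z_j$ on $\overline{K_j}$ \emph{tame} if $\sup|z_j|$ and $\E_j(z_j)$ are bounded and $z_j\to z$ in $H^1_{\rm loc}(B_1)$. Then $z\in H^1(B_1)$, by Theorem \ref{reg} for the ball. For example, $\partial_iu_j$ is tame, since $q_j(\partial_iu_j)=0$.

For a tame sequence and $\zeta\in C^\infty(\R^n)$,
\[
\limsup_j\int|z_j-\zeta|\,g_j^k\,d\nu_j=\limsup_j\int_{K_j}\dv\bigl(|z_j-\zeta|S_jDu_j\bigr)\le C\|z-\zeta\|_{H^1(B_1)} .
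\]
Indeed, the contribution of $K_j\setminus B_s$ vanishes as $s\uparrow1$, by the Cauchy--Schwarz inequality and \eqref{tight}. Approximating $z$ by $\zeta$ in $H^1(B_1)$, we conclude that
\begin{equation}\label{trace}
z_jg_j^k\nu_j\to zg^k\nu,\qquad z_jg_j^k\Theta_j\to zg^k\Theta\qquad\text{weakly},
\end{equation}
where $z$ is understood as a trace.

\subsubsection{Lower semicontinuity}

\begin{lemma}\label{lsc}
If $z_j\to z$ is tame, then $\phi_z\in H^1(\mathbb S^{n-1})$ and $q(z)\le\liminf_jq_j(z_j)$.
\end{lemma}

\begin{proof}
For $\xi\in C^\infty(\R^n)$, let $\E^\xi_j$ be the form $\E_j$ with both integrands multiplied by $\xi(x)$. The identity $q_j(\partial_iu_j,\xi z_j)=0$ reads
\[
\E_j^\xi(z_j,\partial_iu_j)=\int_{K_j}z_j\bigl[k\lambda_j|u_j|^{k-1}\xi\,\partial_iu_j-S_j(D\xi,D\partial_iu_j)\bigr]-\frac1{k+1}\int z_jg_j^k\,d\Theta_j(D\xi,e_i),
\]
where $\Theta_j$ acts on tangential components. By \eqref{tight}, \eqref{trace} and the bound on $\E_j(\partial_iu_j)$, the right side converges to the same expression for the ball. That expression equals $\E^\xi(z,\partial_iu)$, with $\nabla\phi_z$ read as a distribution. Indeed, the two agree for smooth $z$, and both are continuous on $H^1(B_1)$.

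Let $X$ be a smooth vector field on $\R^n$ and $V_j=Dz_j-D^2u_j\,X$. Completing the square in both integrands of $\E_j$ gives, for $s<1$,
\[
\E_j(z_j)\ge\int_{B_s}S_j(V_j,V_j)+2\sum_i\E_j^{X^i}(z_j,\partial_iu_j)-\sum_{i,l}\E_j^{X^iX^l}(\partial_lu_j,\partial_iu_j).
\]
Every term on the right converges. Letting $j\to\infty$ and then $s\uparrow1$, we get
\begin{align*}
\liminf_j\E_j(z_j)\ge\int_{B_1}S(Dz,Dz)&+\frac{a_0}{k+1}\int\bigl[-2\phi_z\dv X^\top-|X^\top|^2\bigr]d\theta\\
&+\frac{\Tr a}{k(k+1)}\int\bigl[2\phi_z\,X\cdot\theta-(X\cdot\theta)^2\bigr]d\theta .
\end{align*}
Taking the supremum over $X$ shows that $\phi_z\in H^1$ and $\liminf_j\E_j(z_j)\ge\E(z)$. The remaining term of $q_j$ passes to the limit by bounded convergence.
\end{proof}

\subsubsection{The quadratic form of the ball}

Let $z\in H^1(B_1)$ with $\phi_z\in H^1(\mathbb S^{n-1})$. Let $\alpha$ be the mean of $\phi_z$, and let $z^{\ge2}$ be the part of $z$ made of spherical harmonics of degree at least $2$. We claim that
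\begin{equation}\label{ball}
q(z)\ge c\|z^{\ge2}\|_{L^2(B_1)}^2-C|\alpha|\bigl(|\alpha|+\|z\|_{L^1(B_1)}\bigr).
\end{equation}

The decomposition into spherical harmonics is orthogonal for $q$. If $Y$ is a normalized harmonic of degree $\ell$, then
\[
q\bigl(F(|x|)Y\bigr)=q_0(F)+\ell(\ell+n-2)\,q_1(F),\qquad q_1(F)\ge c\int_0^1F^2\rho^{n-3}\,d\rho,
\]
with $q_0,q_1$ independent of $\ell$. The radial derivative $u'$ is positive away from $0$. If $F$ is smooth and vanishes near $0$, then \eqref{ground} with $\varphi=\partial_1u$ and $f=F/u'$ gives $q_0(F)+(n-1)q_1(F)\ge0$. By density this holds for all $F$ of finite energy. So the nonradial part of $z$ contributes at least $c\|z^{\ge2}\|^2_{L^2}$.

The radial part of $z$ is $\alpha\,x\cdot Du+z^\circ$ with $z^\circ\in H_0^1(B_1)$. Since $0$ is the principal Dirichlet eigenvalue of $-L$, we have $q(z^\circ)\ge0$. Also $q(x\cdot Du,z^\circ)=-2k\lambda\int|u|^kz^\circ$. This proves \eqref{ball}.

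\subsubsection{Conclusion}

Let $f_j=w_j/\varphi_j$ and $M\ge\sup_j\sup_U|f_j|$. Define the truncations
\[
z_j=\varphi_j\max\{-M,\min\{f_j,M\}\}.
\]
Because $\gamma=1$, no term of \eqref{rep} increases under this truncation. So $q_j(z_j)\le q_j(w_j)$, and $z_j$ is tame. By Lemma \ref{lsc} and \eqref{limit}, its limit $z$ satisfies $q(z)\le0$.

Next, $\int\phi_j\,d\mu_j=0$ by \eqref{inv}, and $|\phi_{z_j}-\phi_j|\le\phi_j^2/M$. Hence \eqref{limit} and \eqref{trace} give $|\alpha|\le C/M$. Since $|z|\le\min\{|w|,CM\}$, inequality \eqref{ball} yields
\[
\|z^{\ge2}\|_{L^2(B_1)}^2\le\frac C{M^2}+C\int_{B_1}\min\Bigl\{\frac{|w|}M,1\Bigr\}\longrightarrow0\qquad(M\to\infty).
\]
On each $B_s$ with $s<1$, we have $z=w$ for large $M$. Therefore $w$ has only components of degree $0$ and $1$.

Each component is a smooth solution of $Lw=0$. Subtract from it a multiple of $u$, or of the corresponding $\partial_iu$, so that it vanishes on a small sphere about the origin. The difference vanishes inside that sphere by the maximum principle, and then everywhere by uniqueness for the radial equation. This proves \eqref{span}, and with it Proposition \ref{key}.

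\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

We treat the theorems together. For Theorem \ref{T3}, let $p=1$ and $V=\R^n$. For Theorem \ref{T2}, let $p\ge p_0$ and $V=\{0\}$, and allow no translations in the definition of $\A$. We shall prove
\begin{equation}\label{both}
\Phi(K_0+_pK_1)^p\ge\Phi(K_0)^p+\Phi(K_1)^p+c\min_i\Phi(K_i)^p\,\A(K_0,K_1)^2 ,
\end{equation}
with $c=c(n,R,p)>0$. Both $\Phi$ and $\A$ are Hausdorff continuous, by monotonicity and scaling. So we may assume that $K_0$ and $K_1$ are regular.

\subsection{Concavity}

Let $h_0,h_1$ be support functions of regular domains lying between $B_1$ and $B_{R'}$. Define regular domains $K_s$ by $h_s^p=(1-s)h_0^p+sh_1^p$, and put $F(s)=\Phi(K_s)^p$. Fix $s$, and set
\[
\alpha=\frac{F'(s)}{pF(s)},\qquad\phi=\dot h_s-\alpha h_s .
\]
The functional $\Phi^p$ is $1$-homogeneous in $h^p$. Hence $F''(s)$ is unchanged if we subtract $p\alpha h_s^p$ from the direction $h_1^p-h_0^p$. Along the new direction, $\dot\lambda=0$, $\dot h=\phi$ and $\ddot h=-(p-1)\phi^2/h_s$. By Lemma \ref{var},
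\[
-F''(s)=\frac{pF(s)}{2k\lambda_k(K_s)}\Bigl[(k+1)q(w)+(p-1)\int\frac{\phi^2}{h_s}\,d\mu_s\Bigr],
\]
where $Lw=0$ and $\phi_w=\phi$. Proposition \ref{key} now gives
\begin{equation}\label{conc}
-F''(s)\ge c\min_{e\in V}\int(\dot h_s-\alpha h_s-e\cdot\theta)^2\,d\mu_s .
\end{equation}
For $p=1$ this follows from part (b), provided that $k=2$ or $R'\le R_1$. For $p$ large in terms of $n$ and $R'$, it follows from part (a). Taking $R'=R^2$ defines $p_0$.

In these ranges $F$ is concave, so it lies below its tangent lines. Thus, for domains $K,K^*$ between $B_1$ and $B_{R'}$ with $K$ regular,
\begin{equation}\label{tangent}
\Phi(K^*)^p\le\Phi(K)^p+\frac{\Phi(K)^p}{2k\lambda_k(K)}\int(h_{K^*}^p-h_K^p)\,h_K^{1-p}\,d\mu_K .
\end{equation}
By approximation, $K^*$ need not be regular.

\subsection{The remainder}

Dilate $K_0$ and $K_1$ so that $\Phi(K_0)=\Phi(K_1)=\Phi(B_R)$. Then $B_1\subset K_i\subset B_{R^2}$. Fix $t\in(0,1)$ and set
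\[
\delta=\frac{F(t)-F(0)}{t(1-t)}\ge0 .
\]
We claim that $\A^2\le C\delta$. Since $\A\le C$, we may assume $\delta\le1$.

Concavity and $F(0)=F(1)$ give $F-F(0)\le\delta$ on $[0,1]$, and $|F'|\le4\delta$ on $[\frac14,\frac34]$. Moreover
\[
F(t)-F(0)=\int_0^1\min\{s,t\}\bigl(1-\max\{s,t\}\bigr)|F''(s)|\,ds\ge\frac{t(1-t)}4\int_{1/4}^{3/4}|F''| .
\]
So $|F''(s)|\le8\delta$ for some $s\in[\frac14,\frac34]$. Note that $\dot h_s=h_1-h_0$ if $p=1$, and $|\dot h_s|\ge c|h_1-h_0|$ in general. Hence \eqref{conc} gives
\begin{equation}\label{L1}
\min_{e\in V}\int|h_1-h_0-e\cdot\theta|\,d\mu_s\le C\sqrt\delta .
\end{equation}
Let $e$ be a minimizer, and let $K^*$ be the convex hull of $K_0+se$ and $K_1-(1-s)e$. Then
\[
0\le h_{K^*}-h_s\le|h_1-h_0-e\cdot\theta| .
\]

Inequality \eqref{tangent} applies to the pair $K_s,K^*$. This is clear if $k=2$ and $p=1$, or if $V=\{0\}$. In the remaining case, the weak convergence $\mu_j\to\mu$ in Section 4.4 shows that $\int|e\cdot\theta|\,d\mu_s\ge c|e|$ when $R$ is close to $1$. By minimality of $e$,
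\[
c|e|\le2\int|h_1-h_0|\,d\mu_s\le C(R^2-1),
\]
with constants depending only on $n$. We fix $R_0>1$ so close to $1$ that $R_0^2\le R_1$ and that this bound forces $K^*\subset B_{R_1}$.

Now \eqref{tangent} and \eqref{L1} give $\Phi(K^*)^p\le F(0)+C\sqrt\delta$, which proves the claim. To obtain \eqref{both}, take $t=\Phi(K_1)^p/(\Phi(K_0)^p+\Phi(K_1)^p)$, computed from the original domains, and use homogeneity.

\subsection{The equality case}

Suppose that $\A(K_0,K_1)=0$ and $\Phi(K_0)=\Phi(K_1)=1$. There are $e_j\in V$ such that the convex hulls $K_j^*$ of $K_0$ and $K_1+e_j$ satisfy $\Phi(K_j^*)\to1$.

The sequence $e_j$ is bounded. Otherwise, the intersections of $K_j^*$ with a large fixed ball would subconverge to a domain which strictly contains $K_0$ and has $\Phi=1$, contrary to Lemma \ref{mono}. So we may assume $e_j\to e$, and the same lemma gives $K_0=\lim K_j^*=K_1+e$.

Hence equality in Theorem \ref{T1} forces homothety, and equality in Theorem \ref{T2} forces the domains to be dilates. The converses follow from homogeneity and translation invariance.

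\subsection{Optimality of the exponent}

Let $Y$ be a spherical harmonic of degree $2$ with $\max|Y|=1$. Take $h_0=1$ and $h_1=1+\varepsilon Y$. By Lemma \ref{var}, the domain with support function $1+\varepsilon f$ has
\[
\Phi=\Phi(B_1)\bigl(1+\varepsilon\bar f+O(\varepsilon^2)\bigr),
\]
where $\bar f$ is the mean of $f$. The error is uniform on bounded subsets of any finite-dimensional space of smooth functions. In particular $\Phi(K_1)-\Phi(K_0)$ and $\Phi(K_0+K_1)-\Phi(K_0)-\Phi(K_1)$ are both $O(\varepsilon^2)$.

Suppose that a convex domain $K$ contains $K_0$ and $K_1+e$, and put $\psi=(\varepsilon Y+e\cdot\theta)/(\varepsilon+|e|)$. Then $|\psi|\le1$, $\bar\psi=0$, and the mean of $\psi^2$ is at least $c$. Moreover
\[
h_K\ge1+(\varepsilon+|e|)\max\{\psi,0\}\ge1+\frac\varepsilon2\,\psi(1+\psi).
\]
So $\Phi(K)\ge(1+c\varepsilon)\Phi(B_1)$, and $\A(K_0,K_1)\ge c\varepsilon$ for small $\varepsilon$. Therefore no exponent below $2$ is possible in \eqref{stab}. This completes the proofs. \qed

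\end{document}
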